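# Q-sets and a short proof of the consistency of 𝔤 < cf(Sym(ω))

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mildenberger and Shelah constructed a model of $\mathfrak g=\aleph_1<\mathfrak b=\operatorname{cf}(\operatorname{Sym}(\omega))=\aleph_2$. We give a short, self-contained proof, in which $\aleph_2$ can be replaced by any larger regular cardinal. The new ingredient is a ZFC theorem, proved by computing one commutator: if $\lambda<\mathfrak b$ and there is a Q-set of size $\lambda$, then $\operatorname{cf}(\operatorname{Sym}(\omega))\ne\lambda$. The forcing therefore need not mention permutations.

## 1. Introduction

A family $\mathcal G\subseteq[\omega]^\omega$ is *groupwise dense* if it is closed under infinite almost subsets and, for every partition of $\omega$ into finite intervals, contains a union of infinitely many of the intervals. The least number of groupwise dense families with empty intersection is $\mathfrak g$. The least size of a $\le^*$-unbounded subset of $\omega^\omega$ is $\mathfrak b$. Finally, $\operatorname{cf}(\operatorname{Sym}(\omega))$ is the least regular uncountable $\lambda$ such that $\operatorname{Sym}(\omega)$ is the union of an increasing $\lambda$-chain of proper subgroups.

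For $x\in2^\omega$ let $B_x=\{x{\restriction}m:m<\omega\}$. A set $X\subseteq2^\omega$ is a *Q-set* if for every $S\subseteq X$ there is $D\subseteq2^{<\omega}$ such that
$$S=\{x\in X: B_x\cap D\text{ is infinite}\}.$$
This is the standard combinatorial form of "every subset of $X$ is a relative $G_\delta$", and it is the only form we use.

### Previous results

Thomas [18] asked whether $\mathfrak g\neq\operatorname{cf}(\operatorname{Sym}(\omega))$ is consistent. Mildenberger and Shelah [12] answered this by forcing
$$\mathfrak g=\aleph_1<\mathfrak b=\operatorname{cf}(\operatorname{Sym}(\omega))=\aleph_2.$$
They start from CH and $\diamondsuit(S^2_1)$. They guess chains of subgroups, and destroy each guessed chain by a forcing built along an $\omega_1$-sequence of countable models. To raise $\mathfrak b$, they interleave Mathias forcings for specially constructed Ramsey ultrafilters.

Brendle and Losada [8] proved $\mathfrak g\le\operatorname{cf}(\operatorname{Sym}(\omega))$ in ZFC. Mildenberger and Shelah later forced $\operatorname{cf}(\operatorname{Sym}(\omega))$ above $\mathfrak b^+$ [13], and above the least cofinality of an ultrapower of $\omega$ [14]. Both cardinals are upper bounds for $\mathfrak g$ [17, 5], so these constructions, aimed at stronger separations, also yield $\mathfrak g<\operatorname{cf}(\operatorname{Sym}(\omega))$.

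### Results of this paper

**Theorem A (ZFC).** *Let $\lambda<\mathfrak b$ be regular and uncountable, and suppose there is a Q-set of size $\lambda$. Then $\operatorname{Sym}(\omega)$ is not the union of an increasing $\lambda$-chain of proper subgroups.*

**Theorem B.** *Let $\kappa\ge\aleph_2$ be regular with $\kappa^{<\kappa}=\kappa$. In some ccc extension, every subset of $2^\omega$ of size less than $\kappa$ is a Q-set, and*
$$\mathfrak g=\aleph_1<\mathfrak b=\operatorname{cf}(\operatorname{Sym}(\omega))=2^{\aleph_0}=\kappa.$$

Taking $\kappa=\aleph_2$ over a model of GCH gives the full theorem of [12]. Our proof iterates one kind of σ-centered forcing with ordinary bookkeeping. It uses no diamond, ultrafilters, elementary submodels or reflection of chains. We quote only textbook facts: the basics of finite support iteration [11] and $\mathfrak g\ge\aleph_1$ [4].

To my knowledge, Theorem A and this route to the theorem of [12] are new, as are two consequences. Let $\mathfrak q_0$ be the least size of a set of reals that is not a Q-set.

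* Since $\mathfrak q_0\le\mathfrak b$ (see [1]), Theorem A gives $\mathfrak q_0\le\operatorname{cf}(\operatorname{Sym}(\omega))$.
* Theorem B shows that $\mathfrak g<\mathfrak q_0$ is consistent. This answers one part of Problem 1 of Banakh, Machura and Zdomskyy [1].

### Sources of ideas

Sharp and Thomas [16] connected uniformization with the cofinality of the symmetric group. Isolating a coordinate by a commutator with a shift is a classical device; compare Galvin [10]. Cutting permutations along intervals is also standard [2, 12].

Our forcing is a tree variant of Dow's [9]. Lemma 3 is a form of known preservation results of Baumgartner–Dordal [3], Dow [9] and Brendle–Hrušák [7], and we prove it directly. The way we witness $\mathfrak g=\aleph_1$ follows [12] and [15, §5]. Brendle [6] also used Laver forcing with filters in a model with small $\mathfrak g$.

## 2. Proof of Theorem A

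Permutations are composed from right to left, and $[w,u]=w^{-1}u^{-1}wu$. We write $y=^*z$ if $y$ and $z$ differ at finitely many points. For $J\subseteq\omega$, we regard $\operatorname{Sym}(J)$ as the group of permutations of $\omega$ that fix every point outside $J$.

We first attach a permutation $u_x$ to each $x\in2^\omega$. Consider the countable set
$$L=\bigl(\omega\times\{0,-1,-2,\dots\}\bigr)\ \cup\ \bigl(2^{<\omega}\times\{1,2,3,\dots\}\bigr).$$
Let $v_x$ be the permutation of $L$ that shifts each of the disjoint lines
$$\cdots\mapsto(m,-1)\mapsto(m,0)\mapsto(x{\restriction}m,1)\mapsto(x{\restriction}m,2)\mapsto\cdots\qquad(m<\omega)$$
and fixes all other points. Fix a bijection $(a,i)\mapsto\langle a,i\rangle$ from $L\times\omega$ onto $\omega$, and define $u_x\in\operatorname{Sym}(\omega)$ by
$$u_x\langle a,i\rangle=\langle v_x(a),i\rangle.$$

**Lemma 1.** *Let $X$ be a Q-set with $|X|<\mathfrak b$. Let $J_n$ $(n<\omega)$ be disjoint finite subsets of $\omega$ whose union $J$ is coinfinite. For $x\in X$, let $y_x\in\operatorname{Sym}(J)$ map each $J_n$ onto itself. Then there are $e,w\in\operatorname{Sym}(\omega)$ such that*
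$$y_x=^*e^{-1}[w,u_x]\,e\qquad\text{for all }x\in X.$$

*Proof.* For each $n$ and each $\pi\in\operatorname{Sym}(J_n)$, choose $D_{n,\pi}\subseteq2^{<\omega}$ such that, for $x\in X$,
$$B_x\cap D_{n,\pi}\text{ is infinite}\iff y_x{\restriction}J_n=\pi.$$
For $s\in2^{<\omega}$, let $t_n(s)$ be a $\pi\in\operatorname{Sym}(J_n)$ for which $D_{n,\pi}$ contains the largest number of initial segments of $s$.

As $s$ runs along $x\in X$, this number tends to infinity for $\pi=y_x{\restriction}J_n$ and stays bounded for the finitely many other $\pi$. So there is $f_x\in\omega^\omega$ such that $t_n(x{\restriction}m)=y_x{\restriction}J_n$ whenever $m\ge f_x(n)$. Since $|X|<\mathfrak b$, some strictly increasing $h$ eventually dominates every $f_x$. Thus, for each $x\in X$,
$$t_n(x{\restriction}h(n))=y_x{\restriction}J_n\quad\text{for all but finitely many }n.\tag{1}$$

For $a\in L$, put $\varphi_a=t_n(s)$ if $a=(s,k)$ with $k\ge1$ and $|s|=h(n)$. For all other $a$, put $\varphi_a=\mathrm{id}$. Define $w\langle a,i\rangle=\langle a,\varphi_a(i)\rangle$. Then
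$$[w,u_x]\langle a,i\rangle=\langle a,\ \varphi_a^{-1}\varphi_{v_x(a)}(i)\rangle.$$
Along the $m$-th line of $v_x$, the value of $\varphi$ is the identity up to and including $(m,0)$, and is constant from $(x{\restriction}m,1)$ on. Hence
$$\varphi_a^{-1}\varphi_{v_x(a)}=\begin{cases}t_n(x{\restriction}h(n))&\text{if }a=(h(n),0),\\ \mathrm{id}&\text{if $a$ is not of this form.}\end{cases}$$

Put $e(i)=\langle(h(n),0),i\rangle$ for $i\in J_n$. This injection has coinfinite domain and coinfinite range, so it extends to a permutation $e$ of $\omega$. By the computation above, $e^{-1}[w,u_x]e$ acts on each $J_n$ as $t_n(x{\restriction}h(n))$ and fixes every point outside $J$. Now apply (1). ∎

*Proof of Theorem A.* Let $\{x_\alpha:\alpha<\lambda\}$ be a Q-set, listed without repetition. Suppose $\langle K_\alpha:\alpha<\lambda\rangle$ is an increasing chain of proper subgroups with union $\operatorname{Sym}(\omega)$. Passing to a cofinal subchain, we may assume that $K_0$ contains the countably many finitely supported permutations, and that $u_{x_\alpha}\in K_\alpha$ for all $\alpha$.

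Involutions generate $\operatorname{Sym}(\omega)$: on each cycle, identified with $\mathbb Z$ or $\mathbb Z/n$, the map $i\mapsto i+1$ is $i\mapsto-i$ followed by $i\mapsto1-i$. So we can choose involutions $z_\alpha\notin K_\alpha$.

Since $\lambda<\mathfrak b$, some strictly increasing $f$ eventually dominates every $z_\alpha$. Deleting finitely many transpositions from $z_\alpha$ keeps it outside $K_\alpha$, so we may assume $z_\alpha(i)\le f(i)$ for all $i$.

Let $m_0=0$ and $m_{n+1}=f(m_n)+1$. A transposition of $z_\alpha$ whose smaller entry lies in $[m_n,m_{n+1})$ has both entries in $[m_n,m_{n+2})$. Sort the transpositions by the residue of this $n$ modulo 3. This gives
$$z_\alpha=z_{\alpha,0}\,z_{\alpha,1}\,z_{\alpha,2},$$
where $z_{\alpha,r}$ maps each interval $[m_{3n+r},m_{3n+r+2})$ onto itself and fixes all points outside these intervals.

For each $r<3$ these intervals are disjoint and have coinfinite union. Lemma 1 therefore gives $e_r,w_r$ such that
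$$z_{\alpha,r}=^*e_r^{-1}[w_r,u_{x_\alpha}]\,e_r\qquad\text{for all }\alpha<\lambda.$$
Some $K_\alpha$ contains all six permutations $e_r,w_r$. It also contains $u_{x_\alpha}$ and the finitely supported permutations. Hence it contains $z_\alpha$, a contradiction. ∎

## 3. The forcing

Fix a nonempty family $\mathcal B\subseteq[\omega]^\omega$. Call a subset of $\omega$ *small* if it has finite intersection with every member of $\mathcal B$. The small sets form a proper ideal containing the finite sets.

A condition in $\mathbb L(\mathcal B)$ is a tree $p\subseteq\omega^{<\omega}$ with a node $\sigma$, its *stem*, such that:

* every node of $p$ is comparable with $\sigma$;
* for every $\tau$ in $p^+=\{\tau\in p:\tau\supseteq\sigma\}$, the set $\{k:\tau^\frown k\notin p\}$ is small.

The order is inclusion. The intersection of finitely many conditions with the same stem is a condition, so $\mathbb L(\mathcal B)$ is σ-centered.

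We strengthen conditions in two ways. We can *extend the stem* of $p$ to any $\tau\in p^+$, keeping only the nodes comparable with $\tau$. Given small sets $N_\tau$ for $\tau\in p^+$, we can also *prune* $p$ by deleting each $\tau^\frown k$ with $k\in N_\tau$, together with its extensions. Pruning does not change the stem.

Let $\ell\in\omega^\omega$ be the union of the stems in the generic filter. In the ground model $V$, fix a set $E$ that splits some member of $\mathcal B$ into two infinite pieces. Put $C=\{n:\ell(n)\in E\}$.

**Lemma 2.**

(a) *$\ell$ eventually dominates every function in $V\cap\omega^\omega$.*

(b) *The range of $\ell$ has finite intersection with each small set in $V$, and infinite intersection with each member of $\mathcal B$.*

(c) *$C$ is Cohen generic over $V$. In particular, $C$ almost contains no infinite set in $V$, and it contains infinitely many intervals of each interval partition in $V$.*

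*Proof.* To dominate $f$, prune with $N_\tau=\{0,\dots,f(|\tau|)\}$. To almost avoid a small set $N$, prune with $N_\tau=N$.

If a set is not small, the stem of any condition can be extended by an arbitrarily large element of that set. Applied to members of $\mathcal B$, this finishes (b). Applied repeatedly to $E$ and $\omega\setminus E$, it shows that the initial segment of $C$ determined by a stem can be continued by any finite pattern. This gives (c). ∎

**Lemma 3.** *Let $\dot A$ be an $\mathbb L(\mathcal B)$-name for an infinite subset of $\omega$. There is a countable family $\mathcal Y\subseteq[\omega]^\omega$ in $V$ with the following property. If $H\in V$ and some condition forces $\dot A\subseteq^*H$, then $Y\subseteq^*H$ for some $Y\in\mathcal Y$.*

*Proof.* For $\tau\in\omega^{<\omega}$ put
$$Y_\tau=\{n:\text{no condition with stem }\tau\text{ forces }n\notin\dot A\},\qquad N_\tau=\{k:Y_{\tau^\frown k}\not\subseteq Y_\tau\}.$$

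Suppose $N_\tau$ is not small. Fix $B\in\mathcal B$ with $N_\tau\cap B$ infinite. For each $k\in N_\tau\cap B$ choose $n_k\in Y_{\tau^\frown k}\setminus Y_\tau$, and let $Z_\tau$ be the set of these $n_k$. For every condition $q$,
$$\text{if }\tau\in q^+,\text{ then }q\Vdash n_k\notin\dot A\text{ holds for only finitely many }k.\tag{2}$$
Indeed, for all but finitely many $k\in N_\tau\cap B$ we can extend the stem of $q$ to $\tau^\frown k$, and $n_k\in Y_{\tau^\frown k}$.

Each $n\in Z_\tau$ lies outside $Y_\tau$, so some condition with stem $\tau$ forces $n\notin\dot A$. By (2), $n=n_k$ for only finitely many $k$. Hence $Z_\tau$ is infinite.

Let $\mathcal Y$ consist of these sets $Z_\tau$ and of those $Y_\tau$ that are infinite. Suppose $p\Vdash\dot A\subseteq^*H$. Strengthening $p$ and adding finitely many points to $H$, we may assume $p\Vdash\dot A\subseteq H$. Let $\sigma$ be the stem of $p$. Since $p$ forces $n\notin\dot A$ for every $n\notin H$, we have $Y_\sigma\subseteq H$.

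If $N_\tau$ is not small for some $\tau\in p^+$, then (2) gives $Z_\tau\subseteq^*H$, and we are done.

Otherwise, prune $p$ by the sets $N_\tau$ to obtain $q$. By induction on length, $Y_\tau\subseteq Y_\sigma$ for all $\tau\in q^+$. Suppose $r\le q$ has stem $\tau$ and forces $n\in\dot A$. Conditions with the same stem are compatible, so $n\in Y_\tau\subseteq Y_\sigma$. Thus $q\Vdash\dot A\subseteq Y_\sigma$. So $Y_\sigma$ is infinite, and it is the required member of $\mathcal Y$. ∎

## 4. Proof of Theorem B

Let $\langle\mathbb P_\xi:\xi\le\kappa\rangle$ be a finite support iteration whose $\xi$-th iterand is $\mathbb L(\mathcal B_\xi)$. Write $G_\xi$ for the generic filter on $\mathbb P_\xi$, and put $V_\xi=V[G_\xi]$. Let $\ell_\xi,C_\xi\in V_{\xi+1}$ be the objects of Lemma 2 added at stage $\xi$.

Since $\kappa^{<\kappa}=\kappa$, the bookkeeping used to force Martin's Axiom lets us arrange the following:

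> Every nonempty family $\mathcal B\subseteq[\omega]^\omega$ of size less than $\kappa$ in $V_\kappa$ equals $\mathcal B_\xi$ for cofinally many $\xi<\kappa$.

As usual, the iteration is ccc and forces $2^{\aleph_0}\le\kappa$, and every set of fewer than $\kappa$ reals in $V_\kappa$ belongs to some $V_\xi$ with $\xi<\kappa$.

**Lemma 4.** *For every $\eta\le\kappa$, the following holds in $V_\eta$: for each infinite $A\subseteq\omega$, the set $\{\xi<\eta:A\subseteq^*C_\xi\}$ is countable.*

*Proof.* We use induction on $\eta$. The case $\eta=0$ is trivial.

*Case $\eta=\zeta+1$.* Apply Lemma 3 in $V_\zeta$ to a name for $A$. If $\xi<\zeta$ and $A\subseteq^*C_\xi$, then $Y\subseteq^*C_\xi$ for some $Y\in\mathcal Y$. By induction, each of the countably many $Y$ accounts for only countably many $\xi$.

*Case $\operatorname{cf}(\eta)>\omega$.* Here $A\in V_\zeta$ for some $\zeta<\eta$. The induction hypothesis handles $\xi<\zeta$, and Lemma 2(c) excludes $\xi\ge\zeta$.

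*Case $\operatorname{cf}(\eta)=\omega$.* In $V$, fix a name $\dot A$ for $A$ and an increasing sequence $\langle\zeta_j:j<\omega\rangle$ cofinal in $\eta$. For $j,n<\omega$ let
$$W_{j,n}=\{\xi<\zeta_j:\ (\exists p\in G_{\zeta_j})\ p\Vdash_{\mathbb P_\eta}\dot A\setminus n\subseteq\dot C_\xi\}.$$
This set belongs to $V_{\zeta_j}$. If it is nonempty, then $\bigcap_{\xi\in W_{j,n}}C_\xi$ also belongs to $V_{\zeta_j}$, and is infinite because it contains $A\setminus n$. The induction hypothesis, applied to this intersection, shows that $W_{j,n}$ is countable. Since supports are finite, every $\xi<\eta$ with $A\subseteq^*C_\xi$ lies in some $W_{j,n}$. ∎

We now verify Theorem B in $V_\kappa$.

**$\mathfrak b=2^{\aleph_0}=\kappa$.** Any family of fewer than $\kappa$ functions lies in some $V_\xi$ with $\xi<\kappa$, and is then dominated by $\ell_\xi$.

**Every $X\subseteq2^\omega$ of size less than $\kappa$ is a Q-set.** Identify $2^{<\omega}$ with $\omega$ by a bijection in $V$, and let $S\subseteq X$. If $S$ is empty, take $D=\emptyset$. Otherwise choose $\xi$ with $X\in V_\xi$ and $\mathcal B_\xi=\{B_x:x\in S\}$. Distinct branches have finite intersection, so $B_x$ is small for each $x\in X\setminus S$. By Lemma 2(b), $D=\operatorname{ran}(\ell_\xi)$ is as required.

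**$\operatorname{cf}(\operatorname{Sym}(\omega))=\kappa$.** By the last two paragraphs, Theorem A applies to every regular uncountable $\lambda<\kappa$. This gives the lower bound. For the upper bound, enumerate $\operatorname{Sym}(\omega)$ in order type $\kappa$. The proper initial segments generate a continuous chain of subgroups, each of size less than $\kappa$, whose union is the whole group.

**$\mathfrak g=\aleph_1$.** Partition $\kappa$ into cofinal sets $R_i$ for $i<\omega_1$, and put
$$\mathcal G_i=\{A\in[\omega]^\omega: A\subseteq^*C_\xi\text{ for some }\xi\in R_i\}.$$
Each $\mathcal G_i$ is closed under infinite almost subsets. Any interval partition lies in $V_\xi$ for some $\xi\in R_i$, and then $C_\xi$ contains infinitely many of its intervals by Lemma 2(c). So each $\mathcal G_i$ is groupwise dense.

A set belonging to every $\mathcal G_i$ would be almost contained in $C_\xi$ for uncountably many $\xi$, contrary to Lemma 4. Hence $\mathfrak g\le\aleph_1$, and so $\mathfrak g=\aleph_1$. This proves Theorem B. ∎
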